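\documentclass[a4paper]{amsart}
\usepackage{fullpage,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\Nef}{Nef}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\wt}{\widetilde}

\title{Orbits of smooth rational curves on singular and supersingular K3 surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We determine the orbits of smooth rational curves under the automorphism group for all singular K3 surfaces and for all supersingular K3 surfaces in odd characteristic. There are at most three orbits in the first case and one in the second. The proof rests on a general result: on a K3 surface of Picard number at least $9$ with at least two genus one fibrations, every smooth rational curve is a fiber component.
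\end{abstract}
\maketitle

\section{Introduction}
A K3 surface is a smooth projective surface $X$ over an algebraically closed field with trivial canonical bundle and $H^1(X,\mathcal O_X)=0$. Its N\'eron--Severi lattice $S_X$ is even and hyperbolic, and we denote its rank by $\rho$. A complex K3 surface is \emph{singular} if $\rho=20$. A K3 surface in positive characteristic is \emph{supersingular} if $\rho=22$. These are the largest possible Picard numbers.

Outside characteristic two, $\Aut(X)$ has finitely many orbits on the smooth rational curves of $X$ \cite{Ste85,LM18}, but the proof of finiteness does not count them. For Enriques surfaces the count was carried out by Brandhorst and Gonz\'alez-Alonso \cite{BGA25}. In their setting there is a single numerical lattice and the problem can be reduced modulo $2$. Singular and supersingular K3 surfaces have infinitely many N\'eron--Severi lattices, and generators of the automorphism group are known for few of them.

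We show that one invariant essentially decides the question. The \emph{divisibility} of a smooth rational curve $C$ is the positive generator of the ideal $C.S_X$. It is $1$ or $2$.

\begin{theorem}\label{thm:singular}
Let $X$ be a singular K3 surface with transcendental lattice $\left(\begin{smallmatrix}2a&b\\ b&2c\end{smallmatrix}\right)$, where $|b|\le a\le c$, and let $d=4ac-b^2$. Set
\[\varepsilon=\begin{cases}
0&\text{if $b$ is odd},\\
1&\text{if $b=0$ and $a=c\equiv1 \bmod 4$},\\
\text{the number of entries $\equiv 1 \bmod 4$ of $(a,c,a+b+c)$}&\text{otherwise}.
\end{cases}\]
Then the number of $\Aut(X)$-orbits of smooth rational curves is
\[1+\varepsilon\quad\text{if } d>4,\qquad\qquad 2+\varepsilon\quad\text{if } d\in\{3,4\}.\]
In particular it is at most $3$. For $d>4$ the symplectic automorphisms act transitively on the smooth rational curves of divisibility $1$.
\end{theorem}

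\begin{theorem}\label{thm:super}
Let $X$ be a supersingular K3 surface in odd characteristic, of any Artin invariant. Then $\Aut(X)$ acts transitively on the smooth rational curves of $X$.
\end{theorem}

\begin{remark}
Both corrections to transitivity in Theorem~\ref{thm:singular} have a simple source.
\begin{itemize}
\item A curve $C$ of divisibility $2$ defines a nonzero class $C/2$ in the discriminant group of $S_X$. The number $\varepsilon$ counts the orbits of these classes.
\item The surfaces with $d=3,4$ are Vinberg's two most algebraic K3 surfaces \cite{Vin83}. Each has a nontrivial automorphism acting trivially on $S_X$. Its fixed curves form a separate orbit. The same phenomenon occurs for Enriques surfaces in \cite{BGA25}.
\end{itemize}
\end{remark}

The main step is not restricted to maximal Picard number.

\begin{theorem}\label{thm:fiber}
Let $X$ be a K3 surface in any characteristic with $\rho\ge9$ and at least two genus one fibrations. Then every smooth rational curve on $X$ is a component of a fiber of a genus one fibration.
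\end{theorem}

The second fibration is needed. If $S_X=U\oplus E_8$, the section of the unique fibration lies in no fiber.

\begin{corollary}
On a complex Kummer surface of Picard number $20$ all smooth rational curves are equivalent under symplectic automorphisms. In particular, every smooth rational curve on the Fermat quartic is the image of a line under an automorphism.
\end{corollary}
\begin{proof}
For these surfaces $a,b,c$ are even, so $\varepsilon=0$ and $d\ge12$. The Fermat quartic has $(a,b,c)=(4,0,4)$.
\end{proof}

Earlier work on these orbits treats one lattice at a time, by Vinberg's algorithm \cite{Vin83} or by Borcherds' method \cite{Bor98}. With the latter, Shimada obtained the upper bound $347$ for one singular K3 surface \cite{Shi15} and proved transitivity for the Ap\'ery--Fermi surface, which has $\rho=19$ \cite{Shi25}. We recover the second result in Remark~\ref{rem:19}, but we do not determine the orbits for general $\rho\le19$.

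Our proofs use no computer calculation. They do use a theorem of Bergeron, Millson and Moeglin \cite{BMM17}, stated as Theorem~\ref{thm:BMM}. Through it, all three theorems depend on Arthur's endoscopic classification, whose hypotheses are discussed in the introduction of \cite{BMM17}.

\subsection*{Outline}
An invariant function on the set of rational curves defines an affine action of an arithmetic group $G$ on $S_X\otimes\RR$, and so a class in $H^1(G,S_X\otimes\RR)$. In Section~\ref{sec:cusps} we show that such classes are detected at the cusps. This gives Theorem~\ref{thm:fiber}, and it remains to compare fiber components.

For $S_X=U\oplus E_8^2\oplus T$ we move every fiber component of divisibility $1$ into a fixed configuration of $19$ curves. Section~\ref{sec:DE} treats fibers of type $\wt D$ and $\wt E$, by a variant of the maximal configurations of \cite{BGA25}. Section~\ref{sec:A} treats fibers of type $\wt A$ by neighbor steps. In Section~\ref{sec:orbits} we identify the $19$ curves with each other and pass to higher Artin invariant by a $p$-adic density argument.

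\section{Preliminaries and Notation}
\subsection{Lattices}
Lattices are even, and root lattices are negative definite. A \emph{root} is a vector $\alpha$ with $\alpha^2=-2$, and $s_\alpha$ is its reflection. We write $D_L=L^\vee/L$ for the discriminant form, $\ell(L)$ for its minimal number of generators, and $O^\sharp(L)$ for the kernel of $O(L)\to O(D_L)$. The divisibility of $x$ in $L$ is the positive generator of $x.L$. We denote by $D_{16}^+$ the even unimodular overlattice of $D_{16}$.

We use two results of Nikulin \cite[1.10.2, 1.14.2]{Nik79}.
\begin{itemize}
\item[(N1)] A lattice with given signature and discriminant form exists if the signatures agree modulo $8$ and the rank exceeds the number of generators of the form.
\item[(N2)] An indefinite lattice with $\rk L\ge\max(3,\ell(L)+2)$ is determined by its signature and $D_L$, and $O(L)\to O(D_L)$ is onto.
\end{itemize}
Hence a hyperbolic lattice has a summand $U$ if $\rk L\ge\ell(L)+3$, and a summand $U\oplus E_8$ if $\rk L\ge \ell(L)+11$. For any signature and any prime $q$, the lattice $L\otimes\ZZ_q$ has a summand $U^s$ if $\rk L>\ell(L)+2s$.

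Let $R\subseteq L$ be non-degenerate, and suppose that the image $I$ of $L\to D_R$ has $i$ generators. Then
\begin{equation}\label{eq:length}
\ell(R^\perp)\le \ell(L)+i .
\end{equation}
Indeed, the image of $L$ in $D_{R^\perp}$ is a quotient of $I$, and its cokernel is a quotient of $D_L$.

Let $q$ be a prime and $v\in L$ with $v.L\not\subseteq q\ZZ$ and $2q^2\mid v^2$. The \emph{$q$-neighbor}
\[L(v)=\{w\in L\mid w.v\in q\ZZ\}+\ZZ\tfrac vq\]
is an even lattice with the same discriminant form as $L$. For $f$ isotropic and $w\in f^\perp$, the \emph{transvection}
\[t_{f,w}(x)=x+(x.f)w-(x.w)f-\tfrac12w^2(x.f)f\]
lies in $O^\sharp(L)$. It depends additively on $w$ modulo $f$.

\subsection{Chambers and fibers}\label{sec:chambers}
The facts in this subsection are standard, see \cite{Vin85,Huy16}. Let $S$ be a lattice of signature $(1,\rho-1)$ with positive cone $\mathcal P$, and let $W$ be generated by the reflections in roots. Fix a closed fundamental chamber $\Nef\subseteq\overline{\mathcal P}$ of $W$. We call its simple roots \emph{curves}, and write $\dv$ for divisibility in $S$. Let $G$ be the stabilizer of $\mathcal P$ in $O^\sharp(S)$, and $A$ the stabilizer of $\Nef$ in $G$. Then $G=W\rtimes A$.

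A \emph{configuration} is a set $B$ of curves forming an ADE diagram. The face $F_B=\Nef\cap B^\perp$ spans $B^\perp\otimes\RR$. Its walls are cut out by the curves $b\notin B$ for which $B\cup\{b\}$ is a configuration.

A \emph{cusp} is a primitive isotropic vector $f\in\Nef$, and its \emph{frame} is $\Phi_f=f^\perp/\ZZ f$. The group $D_{\Phi_f}$ is a subquotient of $D_S$. The curves orthogonal to $f$ form disjoint extended Dynkin diagrams, which we call the \emph{fibers} of $f$. They correspond to the irreducible components of the root system of $\Phi_f$. The \emph{rank} of a fiber is its number of components minus one. An isometry fixing $f$ preserves $\Nef$ after composition with reflections in fiber components.

Applied to $t_{f,w}$, this gives an element of $A$ called the \emph{translation} by $w$. On a fiber with root lattice $R$ it acts through the class of $w$ in $D_R$. On $\wt A_n$ the classes act by rotation, and on $\wt D_m$ the spinor classes exchange the two ends.

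A cusp is \emph{Jacobian} if $\dv f=1$. Equivalently it has a \emph{section}, that is, a curve $Z$ with $Z.f=1$. Every root of degree one over $f$ which is non-negative on the fiber components is a section. Putting $f^*=Z+f$ we have $S=U\oplus\Phi_f$ with $U=\langle f,f^*\rangle$.

\subsection{The nef cone of a K3 surface}
For $S=S_X$ we take $\Nef$ to be the nef cone. Then the curves are the classes of smooth rational curves, and the cusps are the fiber classes of genus one fibrations. Over $\mathbb C$, the Torelli theorem identifies $A$ with the group of symplectic automorphisms. If $X$ is supersingular in odd characteristic, every isometry preserving $\Nef$ and acting as $\pm1$ on $D_S$ comes from an automorphism, by \cite{Ogu83} and, for $p=3$, \cite[Theorem 5.1.9]{BL18}.

\section{Rational curves and cusps}\label{sec:cusps}
Let $V$ be a rational quadratic space of signature $(n,1)$, and put $\rho=n+1$. We use the following result on cuspidal cohomology.

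\begin{theorem}[{\cite[Theorem 4.2 and \S6]{BMM17}}]\label{thm:BMM}
Let $n\ge4$. Let $\pi$ be an irreducible cuspidal automorphic representation of $SO(V)$ with $H^1(\mathfrak{so}(n,1),SO(n);\pi_\infty\otimes V_{\mathbb C})\ne0$. Then a twist of $\pi$ by a character has an extension to $O(V)$ which is the theta lift $\Theta_V(\tau)$ of a cuspidal representation $\tau$ of $\mathrm{Mp}_2(\mathbb A)$. In particular, $\Theta_V(\tau)$ is cuspidal.
\end{theorem}

\begin{lemma}\label{lem:nocusp}
For $n\ge8$ there is no such $\pi$.
\end{lemma}
\begin{proof}
Write $V=V_0\oplus (U\otimes\QQ)$, with $V_0$ positive definite of dimension $n-1\ge7$. The constant terms of $\Theta_V(\tau)$ are the forms in $\Theta_{V_0}(\tau)$, by the tower property \cite{Ral84}. So it suffices to show $\Theta_{V_0}(\tau)\neq0$.

The infinitesimal character of $\pi_\infty$ is that of $V_{\mathbb C}$, namely $(\frac\rho2,\frac\rho2-2,\frac\rho2-3,\dots)$. By \cite{Prz96}, that of $\tau_\infty$ is $\pm\frac\rho2$, where the trivial representation has $\pm1$. Being unitary, $\tau_\infty$ is a discrete series with extreme weight $\pm(\frac\rho2+1)$. It contains a weight occurring in the joint harmonics \cite{How89}. With the usual sign convention these weights are $\frac{n-1}2+i$ with $i\ge-1$, hence positive. Thus $\tau_\infty$ has lowest weight $\frac{n-1}2+2$. It therefore occurs in the Weil representation of $V_0\otimes\RR$, paired with the harmonic polynomials of degree $2$.

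Since $\dim V_0>6$, the Rallis inner product formula applies in its absolutely convergent range \cite{Li92}. It says that $\Theta_{V_0}(\tau)\ne0$ if at each place $v$ the integral
\[\int\langle\omega_v(g)\varphi,\varphi\rangle\,\overline{\langle\tau_v(g)\xi,\xi\rangle}\,dg\]
is nonzero for some $\varphi,\xi$. Here $\omega_v$ is the Weil representation of $V_0\otimes\QQ_v$. At the real place this follows from Schur orthogonality. At a finite place $V_0$ has Witt index at least $2$. So we are in the stable range, where the non-vanishing holds by \cite{Li89}.
\end{proof}

The boundary values of theta classes were studied by Funke and Millson \cite{FM13}. We need the following consequence of Lemma~\ref{lem:nocusp}. The use of Codazzi tensors in its proof goes back to Lafontaine \cite{Laf83}.

\begin{proposition}\label{prop:inject}
Let $n\ge8$ and let $\Gamma\subseteq O(V)$ be a congruence subgroup. If a class in $H^1(\Gamma,V_\RR)$ vanishes on the stabilizer of every rational isotropic vector, then it is zero.
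\end{proposition}
\begin{proof}
Restriction to a subgroup of finite index is injective. So we may assume that $M=\Gamma\backslash\mathbb H^n$ is an oriented hyperbolic manifold whose cusp sections are tori. The class is represented by a closed $1$-form $\phi$ with compact support and values in the flat bundle $V_\RR$. Split this bundle as $TM\oplus\RR x$, where $x$ is the position vector on the hyperboloid. For a vector field $Y$ and a function $u$ we have
\[dY=\nabla Y+\langle Y,\cdot\rangle x,\qquad d(\nabla u-ux)=\nabla^2u-u\id .\]
By the first formula we may take $\phi$ with values in $TM$. Then $d\phi=0$ says that $\phi$ is symmetric and satisfies the Codazzi equation $(\nabla_Y\phi)Y'=(\nabla_{Y'}\phi)Y$.

Since $\Delta=\tr\nabla^2$ is non-positive, the equation $(\Delta-n)u=\tr\phi$ has a solution $u\in L^2$. By Bochner's formula $\nabla^2u\in L^2$. Subtracting $\nabla^2u-u\id$, we may assume that $\phi$ is a traceless square integrable Codazzi tensor. It is then divergence free. The components of its codifferential are its divergence and its trace, up to sign, so $\phi$ is harmonic.

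We claim that $\phi$ is cuspidal. In a cusp, write the metric as $ds^2+e^{-2s}dy^2$ and put $Y_0=\partial_s$, $Y_i=e^s\partial_{y_i}$. This frame is parallel along $Y_0$, and
\[\nabla_{Y_i}Y_j=\delta_{ij}Y_0,\qquad\nabla_{Y_i}Y_0=-Y_i\qquad(i,j\ge1).\]
Let $\bar\phi$ be the average of $\phi$ over the torus and $Q(s)=(\bar\phi_{ij})_{i,j\ge1}$. The Codazzi equations give
\[\bar\phi_{0i}=0,\qquad Q'=Q+(\tr Q)\id .\]
So $\tr Q$ is a multiple of $e^{ns}$, and it vanishes by square integrability. Hence $Q=e^sQ_0$ with $Q_0$ constant and traceless.

Let $f$ be the isotropic vector of the cusp. Modulo $f$, the cocycle of $\bar\phi$ is $t_{f,w}\mapsto Q_0w$, up to a nonzero constant. The coboundary of a vector $v$ is $t_{f,w}\mapsto(v.f)w$. So $Q_0$ is scalar, hence zero, and the claim follows.

A nonzero cuspidal harmonic form would give a representation $\pi$ as in Theorem~\ref{thm:BMM}, by \cite[Chapter II]{BW00}. Thus $\phi=0$ by Lemma~\ref{lem:nocusp}.
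\end{proof}

Theorem~\ref{thm:fiber} is the case $S=S_X$ of the next result. The cocycle in its proof is a variant of the bending cocycles of \cite{JM87}, in which the bending parameter may vary along a mirror.

\begin{theorem}\label{thm:cusp}
Let $S$ be a hyperbolic lattice of rank at least $9$ with at least two cusps. Then every curve is orthogonal to a cusp.
\end{theorem}
\begin{proof}
Put $\chi(C)=0$ if the curve $C$ is orthogonal to a cusp, and $\chi(C)=1$ otherwise. Let $s_C$ act on $S\otimes\RR$ by the affine reflection
\[x\mapsto x+\bigl(x.C-\chi(C)\bigr)C .\]
Besides $s_C^2=1$, the Coxeter relations of $W$ involve pairs with $C.C'\in\{0,1\}$. For such a pair the two affine reflections have a common fixed point, so the relation holds. Since $\chi$ is $A$-invariant, the linear action of $A$ extends this to an affine action of $G=W\rtimes A$.

The stabilizer of a cusp $f$ is generated by elements of $A$ and reflections in curves orthogonal to $f$. It therefore fixes the origin. Every rational isotropic line is $W$-equivalent to the line of a cusp. By Proposition~\ref{prop:inject}, applied to $S(-1)\otimes\QQ$, the affine action has a fixed point $v$. This means that $v$ is $A$-invariant and $v.C=\chi(C)$ for every curve $C$.

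Let $f$ be a cusp. If $f$ has a fiber, then $v.f=0$. Otherwise all $t_{f,w}$ lie in $A$ and fix $v$, and again $v.f=0$. For $g\in W$ the vector $gf-f$ is a non-negative combination of curves, so $v.gf\ge0$. Rational isotropic rays are dense in $\partial\mathcal P$, hence $v\in\overline{\mathcal P}$. Being orthogonal to two distinct cusps, $v$ is zero. So $\chi=0$.
\end{proof}

\section{Configurations of type $D$ and $E$}\label{sec:DE}
From now on
\[S=\Lambda\oplus T,\qquad\Lambda=U\oplus E_8^2\cong U\oplus D_{16}^+,\]
where $T$ is negative definite of rank $t$ with $1\le t\le4$, and $|\det T|>4$ if $t=4$. Thus $\rho=18+t$ and $\ell(S)\le t$.

We choose $\Nef$ so that $U$ defines a cusp with a section and two $\wt E_8$ fibers. These $19$ curves form a chain $r_1,\dots,r_{17}$, with a curve $r'$ attached to $r_3$ and a curve $r''$ attached to $r_{15}$. The section is $r_9$.

\begin{definition}
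A curve is \emph{standard} if it is $A$-equivalent to one of these $19$ curves. A connected configuration $B$ is
\begin{itemize}
\item \emph{reflective} if every connected configuration $B\cup\{b\}$ with $b\notin B$ has type $D_{2k}$, $E_7$ or $E_8$;
\item \emph{full} if $S\to D_{\langle B\rangle}$ is onto;
\item \emph{regular} if it has type $D_k$ with $k\ge5$, and the difference of its two short arms is not in $2S^\vee$.
\end{itemize}
\end{definition}

Configurations of type $E_6$, $E_7$, $E_8$, and $D_k$ with $k\ge7$ odd, are always reflective. Regularity means that the image of $S\to D_{\langle B\rangle}$ contains a spinor class. So a regular $D_k$ with $k$ odd is full.

The next lemma extends the argument for maximal configurations in \cite[\S4]{BGA25}. The elements in its proof are those used in \cite{Bor98,BH99}.

\begin{lemma}\label{lem:reflective}
Let $B$ be reflective.
\begin{enumerate}
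\item Every $x\in B^\perp\cap\overline{\mathcal P}$ can be moved into $F_B$ by an element of $W$ preserving the set $B$.
\item A configuration in the $G$-orbit of $B$ lies in its $A$-orbit.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) The reflection of $B^\perp$ in a wall $b$ of $F_B$ is induced by an element of $W$ preserving $B$. If $b\perp B$, take $s_b$. Otherwise take the product $w_0(B\cup\{b\})w_0(B)$ of longest elements, whose first factor is $-1$ on $\langle B,b\rangle$. Fix an integral point $h$ in the relative interior of $F_B$. If $x.b<0$, this reflection decreases the positive integer $x.h$. So finitely many such steps move $x$ into $F_B$.

(2) Let $gB'=B$, and let $x$ be an integral point in the relative interior of $F_{B'}$. By (1) we may assume $gx\in F_B$. Write $g=wa$ with $w\in W$ and $a\in A$. Both $ax$ and $wax$ lie in $\Nef$, so they are equal. The curves orthogonal to $ax$ are those of $aB'$, hence $aB'=B$.
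\end{proof}

\begin{lemma}\label{lem:unique}
Let $B$ be a full reflective configuration of type $E_8$ or $D_k$ with $k\le15$. Then every full configuration of the same type is $A$-equivalent to $B$. In particular, the curves of $B$ are standard.
\end{lemma}
\begin{proof}
Consider embeddings of $R=\langle B\rangle$ in $S$ for which $S\to D_R$ is onto. For each of them, gluing identifies the discriminant form of $N=R^\perp$ with $D_S\oplus D_R(-1)$. We have $\ell(N)\le t+2$, and $\ell(N)\le t+1$ for odd $k$. Hence $\rk N\ge\ell(N)+2$. By (N2) any two such embeddings differ by an element of $O^\sharp(S)$.

One of them has image in $D_{16}^+$ or $E_8^2$, and is fixed by $-\id_U\oplus\id$. So they also differ by an element of $G$, and Lemma~\ref{lem:reflective} applies. For the last claim, note that $\{r',r_1,\dots,r_7\}$ and $\{r',r_2,\dots,r_k\}$ are full.
\end{proof}

\begin{lemma}\label{lem:regular}
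The curves of a regular configuration $B$ of type $D_k$ are standard if $7\le k\le15$. The same holds if $k=16$ and $\langle B\rangle$ is not primitive in $S$.
\end{lemma}
\begin{proof}
For odd $k$ this is Lemma~\ref{lem:unique}, so let $k$ be even. A connected extension of $B$ is a regular $D_{k+1}$. If one exists and $k\le14$, we are done. For $k=16$ none exists, since the new curve would pair non-integrally with the primitive closure $D_{16}^+$ of $\langle B\rangle$.

So assume that $B$ has no connected extension. Then $B$ is reflective, and by Lemma~\ref{lem:unique} we may assume that it is not full. The image of $S$ in $D_{\langle B\rangle}$ is then generated by a spinor class. The lattice $B^\perp$ has a summand $U$. For $k\le14$ this follows from \eqref{eq:length}, and for $k=16$ we have $B^\perp\cong U\oplus T$ by (N2).

By Lemma~\ref{lem:reflective} we may assume that $U$ contains a cusp $f$. The fiber containing $B$ has exactly one more component. It is not of type $\wt E_8$, since a section would then extend $B$. So it is of type $\wt D_k$. As $U\perp B$, some $w\in f^\perp$ maps to the spinor class. The translation by $w$ maps the end of the long arm of $B$ to a short arm. All other curves of $B$ form a regular $D_{k-1}$, so they are standard.
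\end{proof}

Let $Z$ be a section of a Jacobian cusp, and let $\Theta_0$ be the component of a fiber $F$ meeting $Z$. Let $C\in F$ have distance $\delta\ge4$ from $\Theta_0$. We record the following.
\begin{equation}\label{eq:forks}
\text{$C$ lies in a regular $D_{\delta+3}$ if $F$ has type $\wt A$, and in a regular $D_{\delta+2}$ if $F$ has type $\wt D$.}
\end{equation}
In the first case the short arms are $Z$ and a neighbor of $\Theta_0$, and pairing with $f$ shows regularity. In the second case $\Theta_0$ is a short arm, and we pair with $Z$.

\begin{lemma}\label{lem:E8fiber}
If a Jacobian cusp has a fiber of type $\wt E_8$, then all its fiber components of divisibility $1$ are standard.
\end{lemma}
\begin{proof}
An $\wt E_8$ fiber and a section $Z$ are covered by an $E_8$ and a regular $D_9$ ending in $Z$. So these curves are standard.

Let $C$ lie in a fiber $F$ of another type, at distance $\delta$ from $\Theta_0$. If $F$ has type $\wt A_1$ and $\delta=1$, then $\dv C=1$ gives a translation exchanging the two components. So we may assume $\delta=0$ for this type. A shortest path from $Z$ to $C$ now extends the $D_9$ to a regular $D_{10+\delta}$. This settles $\delta\le5$.

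Let $\delta\ge6$. The rank of $F$ is at most $12$, so \eqref{eq:forks} and Lemma~\ref{lem:regular} settle the types $\wt A$ and $\wt D$. There remains $\wt E_7$ with $\delta=6$. Here our $D_{16}$ contains all components of odd multiplicity of both fibers. Their sum lies in $2S$. So the $D_{16}$ is not primitive, and Lemma~\ref{lem:regular} applies.
\end{proof}

\begin{proposition}\label{prop:DE}
The following curves are standard:
\begin{enumerate}
\item the curves of a configuration of type $D_4$, $D_5$ or $E_6$, or of a regular $D_6$;
\item the components of a fiber of rank at least $4$ of a Jacobian cusp;
\item the curves of any configuration of type $D_k$ with $k\le13$;
\item the components of a fiber of type $\wt D$ or $\wt E$ of any cusp.
\end{enumerate}
\end{proposition}
\begin{proof}
(1) Enlarge the configuration to a reflective one $B$, stopping as early as possible. Its type is $D_4$, $D_5$, $E_6$, a regular $D_6$ or a regular $D_7$. By Lemma~\ref{lem:unique} we may exclude $D_7$ and a full $D_6$. In the other cases \eqref{eq:length} gives $\rk B^\perp\ge\ell(B^\perp)+11$, so $B^\perp$ has a summand $U\oplus E_8$. By Lemma~\ref{lem:reflective}, $B$ lies in a fiber of a Jacobian cusp which has an $\wt E_8$ fiber. Now apply Lemma~\ref{lem:E8fiber}.

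(2) For $\wt A_n$ we have $4\le n\le20$ and $\delta\le10$. The construction of \eqref{eq:forks} places each component in a $D_4$ or a regular $D_k$ with $k\le13$.

For $\wt D_m$ we have $m\le19$, by the assumption on $\det T$. Number the double components $0,\dots,m-4$, starting from the end met by $Z$. Those with number at most $12$ lie in a $D_4$ or a regular $D_k$ with $k\le15$. The others lie in a $D_5$ at the far end. Each simple component lies in a $D_4$.

A fiber $\wt E_6$ is covered by configurations $E_6$, and $\wt E_7$ by regular configurations $D_6$. For $\wt E_8$ use Lemma~\ref{lem:E8fiber}.

(3) By (1) let $k\ge6$. Adding at most one curve, we get a reflective $B$ of rank at most $13$. By \eqref{eq:length}, $B^\perp$ has a summand $U$. So $B$ lies in a fiber of a Jacobian cusp, and (2) applies.

(4) Each component lies in an $E_6$ or in a $D_k$ with $k\le11$.
\end{proof}

\section{Fibers of type $\wt A$}\label{sec:A}
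We change the cusp while keeping a given curve in a fiber. Let $f$ be a cusp, $m=\dv f$ and $e=f/m\in S^\vee$. Let $x\in S$ be primitive and isotropic with $\nu=x.e>0$. An \emph{obstruction} for $x$ is a root $P$ such that $k=P.e$ and $l=-P.x$ are both positive.

\begin{lemma}\label{lem:obstruction}
\begin{enumerate}
\item If $x$ has no obstruction, then reflections in fiber components of $f$ move $x$ to a cusp. Fibers on whose components $x$ is already non-negative are not used.
\item For an obstruction $P$, the vector $kx-\nu P\in f^\perp$ has square $2\nu(kl-\nu)$.
\item There is no obstruction if $\nu=1<m$. If $\nu$ is prime and $\dv x=1$, then every obstruction has $kl<\nu$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (1), use the affine Weyl group of each fiber to make $x$ non-negative on its components. This creates no obstruction, so the result is non-negative on all curves. Part (2) is immediate, and it gives $kl\le\nu$.

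If $kl=\nu$, then $\nu P=kx-le$. For $\nu=1$ this gives $e\in S$, so $m=1$. For $\nu$ prime it gives $e\in\nu S$ or $x\in\nu S^\vee$. The first is absurd, and the second contradicts $\dv x=1$.
\end{proof}

The next lemma is Kneser's neighbor theorem in a form which allows even determinants.

\begin{lemma}\label{lem:kneser}
Let $K$ be a definite lattice with $\rk K\ge\ell(K)+5$. Every class in the genus of $K$ can be reached from $K$ by a chain of $2$-neighbors.
\end{lemma}
\begin{proof}
Each $K_q=K\otimes\ZZ_q$ has a summand $U$, so the genus is a single spinor genus. By strong approximation \cite{Kne02}, every class contains a lattice which equals $K$ at the odd primes and $gK_2$ at $2$, for some $g\in\mathrm{Spin}(K\otimes\QQ_2)$.

The elements $g$ for which $gK_2$ is joined to $K_2$ by a chain of neighbors form an open subgroup. It is unbounded, because it contains a lift of the isometry $\mathrm{diag}(4,\frac14)$ of $U$. An unbounded open subgroup of a simply connected almost simple group over $\QQ_2$ is the whole group \cite{Pra82}.
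\end{proof}

Let $B$ be obtained from some $\wt A$ fibers of a cusp $f$ by deleting one component from each. We call $(f,B)$ \emph{adapted} if $f$ has divisibility $1$ in $B^\perp$. By Section~\ref{sec:chambers} this holds if and only if some section is disjoint from $B$. The \emph{total rank} of a cusp is the sum of the ranks of its fibers.

\begin{lemma}\label{lem:growth}
Let $(f,B)$ be adapted and $|B|\le3$.
\begin{enumerate}
\item Suppose that $B$ is connected and $|B|\ge2$. Then some cusp of divisibility $1$ in $B^\perp$ has an $\wt E_8$ fiber or contains $B$ in a fiber of rank greater than $|B|$.
\item Suppose that $f$ has total rank $|B|$. Then some cusp of divisibility $1$ in $B^\perp$ has total rank greater than $|B|$.
\end{enumerate}
\end{lemma}
\begin{proof}
Assume that the conclusion fails. Then every cusp of divisibility $1$ in $B^\perp$ satisfies the same hypotheses as $f$. Write $B^\perp=\langle f,f^*\rangle\oplus K$. We claim that every $2$-neighbor $K(v)$ arises in the same way from such a cusp.

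Put $x=2f^*+v-\frac{v^2}4f$. It is isotropic, has divisibility $1$ in $B^\perp$, and is non-negative on the components of the fibers meeting $B$. The map $af^*+bf+w\mapsto w-\frac a2v$ identifies $(x^\perp\cap B^\perp)/\ZZ x$ with $K(v)$. If $x$ has no obstruction, the claim follows from Lemma~\ref{lem:obstruction}.

Otherwise there is a root $P$ with $P.f=1$ and $P.x=-1$. Then $P'=x-f-P$ is a root orthogonal to $P$. The isometry $g=s_Ps_{P'}$ exchanges $f$ and $x$, and acts on $\langle f,x\rangle^\perp\subseteq\Phi_f$ as the reflection in $P-P'$.

In case (2), $\langle B\rangle$ is the root sublattice of $\langle f,x\rangle^\perp$. In case (1) it is an irreducible component of rank at least $2$, which a reflection cannot move to an orthogonal one. In both cases $g$ preserves $B^\perp$. Hence $K(v)\cong K$, and the claim holds with the cusp $f$ itself.

By \eqref{eq:length} we have $\rk K\ge\ell(K)+11$. By (N1) the genus of $K$ contains a lattice with a summand $E_8$. The claim and Lemma~\ref{lem:kneser} now give a cusp with an $\wt E_8$ fiber, a contradiction.
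\end{proof}

\begin{proposition}\label{prop:standard}
Every curve $C$ of divisibility $1$ is standard.
\end{proposition}
\begin{proof}
The frames $E_8^2\oplus T$ and $D_{16}^+\oplus T$ give two cusps. By Theorem~\ref{thm:cusp}, $C$ lies in a fiber of some cusp $f$. By Proposition~\ref{prop:DE} we may assume that this fiber has type $\wt A_n$, and that $n\le3$ if $f$ is Jacobian. Put $m=\dv f$ and $e=f/m$. Each case below uses only the earlier ones, and Cases 1--5 cover all Jacobian cusps.

\smallskip
\emph{Case 1: $m=1$ and $n=3$.} Let $Z$ be a section. If $Z$ meets $C$, then $C$ is the center of a $D_4$. Otherwise apply Lemma~\ref{lem:growth}(1) to the components disjoint from $Z$. Conclude by Lemma~\ref{lem:E8fiber} or Proposition~\ref{prop:DE}.

\smallskip
\emph{Case 2: $m=1$, $n=2$, and some section is disjoint from $C$.} Apply Lemma~\ref{lem:growth}(1) in the same way, using also Case 1.

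\smallskip
\emph{Case 3: $m=1$, $n=2$, and every section meets $C$.} Let $\Theta_1,\Theta_2$ be the other components. All translations act trivially on the fiber, so $\Phi_f=A_2\oplus K$ with $A_2=\langle\Theta_1,\Theta_2\rangle$.

The lattice $K\otimes\ZZ_3$ has a summand $U^6$. Choose a totally isotropic subspace $J$ of dimension $6$ in $U^6/3U^6\subseteq K/3K$. The vectors of square $-6$ with class in $J$ have pairwise products in $3\ZZ$. So they form a rescaled ADE root system of rank at most $18$, and there are at most $612<3^6-1$ of them. Hence some nonzero class $u+3K\in J$ contains no vector of square $-6$. All squares in the classes $\pm u$ are then at most $-12$.

Put $\beta=-\Theta_1-2\Theta_2$, so that $\beta^2=-6$, and
\[x=3f^*+\bigl(1-\tfrac{u^2}6\bigr)f+\beta+u .\]
Then $x^2=0$, $x.C=x.\Theta_1=0$ and $x.\Theta_2=3$. Since $u.K\not\subseteq3\ZZ$, the vector $x$ has divisibility $1$ in $\{C,\Theta_1\}^\perp$.

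For an obstruction $P$ we would have $k\in\{1,2\}$ and $(kx-3P)^2\ge-12$. But the components of $kx-3P$ in $A_2$ and $K$ are congruent to $k\beta$ and $ku$ modulo $3$. So its square is at most $-6-12$. Thus there is no obstruction, and $C,\Theta_1$ lie in a fiber of a new Jacobian cusp. This fiber has rank at least $3$ or is as in Case 2.

\smallskip
\emph{Case 4: $m=1$, $n=1$, and some section is disjoint from $C$.} Suppose that $C$ is not standard, and choose such a cusp $f$ of maximal total rank. Since $\dv C=1$, another section $Z$ meets $C$.

If $f$ had two further fibers, $C$ would lie in a $D_4$ with center $Z$. If $f$ had a fiber of rank at least $3$, the path from $C$ through $Z$ to the first branch point would give a $D_k$ containing $C$, with $k\le10$. Both contradict Proposition~\ref{prop:DE}. So the total rank is at most $3$.

Lemma~\ref{lem:growth}(2) gives a cusp of larger total rank and of divisibility $1$ in $C^\perp$. By the previous cases its fiber through $C$ has type $\wt A_1$. This contradicts maximality.

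\smallskip
\emph{Case 5: $n=1$, $m$ is arbitrary, and $y.C$ is odd for all $y\in S$ with $y.e=1$.} Fix such a $y$ and put $x_0=2y+(y.C)C\in C^\perp$. Let $K\subseteq f^\perp$ be a lift of the orthogonal complement of $C$ in $\Phi_f$. For each prime $q\mid2m$ choose a summand $H_q\cong U^6$ of $K\otimes\ZZ_q$. Choose $w_q\in H_q$ such that $x_0+w_q$ is isotropic with primitive $H_q$-component.

For $q=2$, Hensel's lemma lets this component have any nonzero residue modulo $2$ with the required value of the quadratic form. This leaves at least $2^{11}-2^5$ choices, while $\Phi_f$ has at most $380$ pairs of roots. So we can arrange that $w_2$ is not congruent to a root modulo $2\Phi_f$.

Approximate the $w_q$ by some $w\in K$. Then $x=x_0+w+jf$ is isotropic for some $j\in\ZZ$, and it has divisibility $1$ in $C^\perp$. An obstruction $P$ has $k=l=1$, so $v=x-2P$ has square $-4$. Since $P.C$ is odd and $|v.C|\le\sqrt8$, we get $v.C=\pm2$. Then $v\pm C$ is a root congruent to $w$ modulo $2\Phi_f$, a contradiction. So Lemma~\ref{lem:obstruction} gives a cusp of divisibility $1$ in $C^\perp$. Its fiber through $C$ has rank at least $2$ or is as in Case 4.

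\smallskip
\emph{Case 6: $m>1$, and we are not in Case 5.} Write the fiber as a cycle $\Theta_0=C,\Theta_1,\dots,\Theta_n$. By Lemma~\ref{lem:obstruction} and induction on $m$, it suffices to find an isotropic $x\in S$ with
\begin{equation}\label{eq:labels}
x.e=1,\qquad x.\Theta_0=0,\qquad x.\Theta_i\ge0\quad\text{for all }i,
\end{equation}
and with $\dv x<m$.

Encode a solution of \eqref{eq:labels} by the list $1\le i_1\le\dots\le i_m\le n$ in which $i$ occurs $x.\Theta_i$ times. Take $y\in S$ with $y.e=1$. By adding components to $y$ we can realize every list with
\begin{equation}\label{eq:sum}
i_1+\dots+i_m\equiv\sum_i i\,(y.\Theta_i) \pmod{n+1}.
\end{equation}
Such a list exists for $n\ge2$. It also exists for $n=1$, since we can choose $y.C$ even. Adding $f$ to a solution changes $x^2/2$ by $m$, so for isotropy we only need $x^2/2\equiv0\bmod m$.

Let $n\le11$. By \eqref{eq:length}, the orthogonal complement of the fiber in $\Phi_f$ has a summand $U$ over each $\ZZ_q$. Correcting a solution at the primes $q\mid m$, as in Case 5, gives an isotropic solution of divisibility $1$.

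Let $n\ge12$ and put $s=\min(m,4)$. Then $m(n-1-2s)\ge n$, so \eqref{eq:sum} has a solution with all entries in $[1+s,n-s]$. Let $x$ realize it. For $2k\le m$ consider the move
\[x\mapsto x+\sum_{a=1}^k\bigl(\Theta_{i_a}+\Theta_{i_a+1}+\dots+\Theta_{i_{m+1-a}}\bigr).\]
It lowers the first $k$ entries of the list by one and raises the last $k$ by one. The $a$-th summand changes $x^2/2$ by $m-2a+1$, so the move changes it by $km-k^2$.

Let $N\in[1,m]$ be congruent to $x^2/2$ modulo $m$. By Lagrange's theorem $N$ is a sum of at most $s$ positive squares $k^2$, and each of them has $2k\le m$. After the corresponding moves, \eqref{eq:labels} still holds and $x^2/2\equiv0\bmod m$. The list is no longer constant, so $0<x.\Theta_i<m$ for some $i$. Hence $\dv x<m$.
\end{proof}

\section{Orbits of rational curves}\label{sec:orbits}
\subsection{The nineteen curves}
\begin{lemma}\label{lem:cycle}
Suppose that a Jacobian cusp has a fiber of type $\wt A_{j-1}$ with $j\ge9$, and at least one more fiber. Then every standard curve is $A$-equivalent to a component of the first fiber.
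\end{lemma}
\begin{proof}
Let $\Theta_i$, $i\in\ZZ/j\ZZ$, be its components. Let $Z$ be a section meeting $\Theta_0$, and $\Theta'$ the component of another fiber meeting $Z$. Consider the configurations
\[\{Z,\Theta_{-2},\dots,\Theta_4\},\qquad\{\Theta',Z,\Theta_{-1},\dots,\Theta_4\},\qquad\{Z,\Theta_{-1},\dots,\Theta_6\}.\]
The first two have type $E_8$ and the third is a regular $D_9$. By Lemma~\ref{lem:unique}, each is equivalent to the configuration of the same type at either end of the $19$ curves. The first gives the claim for $r_1,\dots,r_7$ and $r_{11},\dots,r_{17}$. The second gives it for $r'$ and $r''$, and the third for $r_8,r_9,r_{10}$.
\end{proof}

For $u\in T$ let $\mu(u)$ be the minimum of $|u'^2|$ over $u'\in u+3T$. We call $u$ \emph{good} if $\mu(u)\ge8$, or if $\mu(u)=6$ and $u.T\not\subseteq3\ZZ$.

\begin{lemma}\label{lem:three}
If $\mu(u)\ge6$ for some $u\in T$, then there is a cusp as in Lemma~\ref{lem:cycle} for which some translation rotates the cycle by three steps. If $u$ is good, the translations are transitive on the cycle.
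\end{lemma}
\begin{proof}
In this proof definite lattices are taken positive. We may assume $u^2=\mu=\mu(u)$. Choose $j\in\{9,11,12,13\}$ with $3\mid j+\mu$. If $\mu=6$, take $j=12$. If $3\mid\mu$ and $\mu>6$, choose $j\in\{9,12\}$ with $9\nmid j+\mu$.

In $\Phi_0=D_{16}^+\oplus T$, with the usual coordinates $\mathbf e_1,\dots,\mathbf e_{16}$, put
\[v=\mathbf e_1+\dots+\mathbf e_j+3z+u,\]
where $z\in\ZZ^{16}$ is chosen such that $18\mid v^2$. Let $\Phi=\Phi_0(v)$ be the $3$-neighbor. By (N2) it is the frame of a Jacobian cusp.

The roots of $\Phi$ lying in $D_{16}^+$ span $A_{j-1}\oplus D_{16-j}$. The roots outside $\Phi_0$ have the form $\pm v'/3$ with $v'\in v+3\Phi_0$ and $v'^2=18$. Suppose that the first $j$ coordinates of $v'$ are not all equal. If they are integers, then $v'^2\ge j+3+\mu$. If they are half-integers, then
\[v'^2\ge\tfrac14\bigl(j-1+25+9(16-j)\bigr)+\mu=42-2j+\mu .\]
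Both bounds exceed $18$. So $A_{j-1}$ is a component of the root system of $\Phi$, and it is not the only one.

A vector whose first $j$ coordinates are $\lambda+n_i$, with $n_i\in\ZZ$, has class $\sum n_i$ in $D_{A_{j-1}}=\ZZ/j\ZZ$. The vector $3(\mathbf e_1-\mathbf e_{16})\in\Phi$ has class $3$. This proves the first claim, and the second if $3\nmid j$.

If $u.T\not\subseteq3\ZZ$, then $\mathbf e_1-\mathbf e_{16}+w\in\Phi$ for some $w\in T$, and this vector has class $1$. In the remaining case $9\nmid j+\mu$. The class of $v/3$ is $s=z_1+\dots+z_j$, and $0\equiv v^2\equiv j+\mu+6s\bmod9$ shows that $3\nmid s$.
\end{proof}

\begin{theorem}\label{thm:lattice}
\begin{enumerate}
\item If $T$ contains a good vector, then $A$ is transitive on the curves of divisibility $1$.
\item The map $C\mapsto C/2$ identifies the $A$-orbits of curves of divisibility $2$ with the elements $\gamma\in D_S$ of order $2$ satisfying $\gamma^2\equiv-\frac12\bmod 2$.
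\end{enumerate}
\end{theorem}
\begin{proof}
Part (1) follows from Proposition~\ref{prop:standard} and Lemmas~\ref{lem:cycle} and~\ref{lem:three}.

(2) A root of divisibility $2$ with class $\gamma$ amounts to a splitting $S=A_1\oplus N$ with $D_N=\gamma^\perp$. By (N1) and (N2) such roots exist for each $\gamma$ and form one $O^\sharp(S)$-orbit. As $N$ has a summand $U$, they form one $G$-orbit, and this orbit contains a curve $C$. No curve meets $C$ with multiplicity one, so $\{C\}$ is reflective. Now apply Lemma~\ref{lem:reflective}(2).
\end{proof}

\begin{remark}\label{rem:19}
The generator of $T=\langle-2n\rangle$ is good for $n\ge4$. So a complex K3 surface with $S_X=U\oplus E_8^2\oplus\langle-2n\rangle$ and $n\ge4$ has two orbits of smooth rational curves if $n\equiv1\bmod4$, and one otherwise. The case $n=6$ is \cite[Corollary 1.3]{Shi25}.
\end{remark}

\subsection{The singular case}
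\begin{proof}[Proof of Theorem~\ref{thm:singular}]
Let $T_X$ be the transcendental lattice. By (N2) we have $S_X\cong\Lambda\oplus T$ with $T=T_X(-1)$. We may assume $b\ge0$.

Consider first the curves of divisibility $2$. For odd $b$ there are no elements $\gamma$ as in Theorem~\ref{thm:lattice}(2). For even $b$ they correspond to the classes $(x,y)$ modulo $2$ with $ax^2+bxy+cy^2\equiv1\bmod4$. There are at most two, since $a$, $c$ and $a+b+c$ cannot all be odd.

By the Torelli theorem and (N2), the image of $\Aut(X)$ in $O(D_T)$ is that of $SO(T_X)$. This group is $\{\pm1\}$ unless $(a,b,c)$ is $(a,a,a)$ or $(a,0,a)$. In the first case there is no $\gamma$. In the second there are two if $a\equiv1\bmod4$, and the rotation of order $4$ exchanges them. Otherwise there is none. So these curves form $\varepsilon$ orbits.

Now consider divisibility $1$, and let $u=(1,1)\in T$. For $(x,y)\equiv(1,1)\bmod3$ we have $ax^2+bxy+cy^2\ge a+b+c$. This is clear if $xy>0$. If $xy<0$, the left side is at least
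\[a(x^2+xy+y^2)+(c-a)y^2\ge 2a+c .\]
Thus $\mu(u)=2(a+b+c)$. So $u$ is good if $a+b+c\ge4$, and also if $(a,b,c)=(1,0,2)$. This covers all $d>4$, and Theorem~\ref{thm:lattice}(1) applies.

For $d=3$ we have $\mu(u)=6$. The translations of Lemma~\ref{lem:three}, together with the inversion of the elliptic fibration, have at most two orbits on the cycle.

For $d=4$ take the overlattice of $A_9^2$ generated by $(2,4)\in(\ZZ/10\ZZ)^2$. It has no new roots and has the discriminant form of $T$, so it is the frame of a Jacobian cusp. Its translations rotate each $\wt A_9$ fiber by all even amounts. In both cases Proposition~\ref{prop:standard} and Lemma~\ref{lem:cycle} leave at most two orbits of divisibility $1$.

Finally, for $d=3$ and $d=4$ the rotation of $T_X$ of order $3$, respectively $2$, acts trivially on $D_T$. It therefore comes from an automorphism $g$ acting trivially on $S_X$, which is central in $\Aut(X)$. The curve $r_3$ meets three other $g$-invariant curves in distinct points, so $g$ fixes it pointwise. The fixed locus is smooth, so $g$ does not fix $r_4$ pointwise. Hence $r_3$ and $r_4$ lie in different orbits.
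\end{proof}

\subsection{The supersingular case}
Let $X$ be supersingular in characteristic $p>2$, and put $S'=S_X$. The form $D_{S'}$ is the non-split quadratic space of dimension $2\sigma$ over $\mathbb F_p$, where $1\le\sigma\le10$ is the Artin invariant. An even hyperbolic lattice of rank $22$ with discriminant group $(\ZZ/p\ZZ)^{2\sigma}$ is unique \cite{RS81}.

An isotropic subspace of dimension $\sigma-1$ thus gives an overlattice $S\supseteq S'$ with $S\cong\Lambda\oplus T$. Here $T(-1)$ is the norm form of a maximal order in the quaternion algebra ramified at $p$ and $\infty$, and $\det T=p^2$.

The lattice $T$ contains a good vector. For $p\ge5$ take any nonzero isotropic class modulo $3$. For $p=3$ we have $T=A_2^2$, which has a class with $\mu=12$. So all curves of $S$ are $A$-equivalent by Theorem~\ref{thm:lattice}. It remains to pass from $S$ to $S'$.

A \emph{flag} of $S$ is a pair $(\alpha,\Omega)$, where $\alpha$ is a root and $\Omega$ is a connected component of
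\[(\mathcal P\cap\alpha^\perp)\setminus\bigcup_{\beta^2=-2,\ \beta.\alpha=1}\beta^\perp .\]
An isometry $g$ sends it to $(g\alpha,\pm g\Omega)$, with the sign that preserves $\mathcal P$. A curve $C$ defines a flag $(C,\Omega_C)$, where $\Omega_C$ contains the relative interior of $F_{\{C\}}$. Every flag is $W$-equivalent to the flag of a curve. So $G$ is transitive on the flags of $S$.

The only mirrors crossing $\Omega_C$ are those of roots orthogonal to $C$. Their reflections preserve $\Omega_C$ and can move any point of it into $F_{\{C\}}$. In particular, the reflection in a curve disjoint from $C$ fixes the flag of $C$. The definition of flags and this description apply equally to $S'$.

\begin{lemma}\label{lem:dense}
Let $C=r_{17}$ and $L=C^\perp\otimes\ZZ_p$. Let $\Gamma\subseteq O^\sharp(S)$ be the stabilizer of the flag of $C$, and $H$ its closure in $O^\sharp(L)$. If $a\in L$ and $a^2/2$ is a non-square unit, then $O^\sharp(L)=H\cup s_aH$.
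\end{lemma}
\begin{proof}
Let $f$ be the cusp with section $r_9$ and two $\wt E_8$ fibers, and let $U=\langle f,f^*\rangle\otimes\ZZ_p$. Let $\mathcal E$ be generated by the $t_{f,w}$ and $t_{f^*,w}$ with $w\in U^\perp\subseteq L$. By Eichler's criterion, $\mathcal E$ is transitive on the vectors $x$ of given square with $x.L=\ZZ_p$. See \cite[Proposition 3.3]{GHS09}, whose proof works over $\ZZ_p$. In particular, $\mathcal E$ is normal in $O(L)$.

We first show $\mathcal E\subseteq H$. The set $N=\{w\in U^\perp\mid t_{f,w}\in H\}$ is a $\ZZ_p$-module. Since $s_{r_9}\in\Gamma$ exchanges $f$ and $f^*$, it suffices to prove $U\oplus N=L$.

The affine Weyl group of the first $\wt E_8$ fiber lies in $\Gamma$. So $U\oplus N$ contains $M=\langle r',r_1,\dots,r_9\rangle\otimes\ZZ_p\cong U^5$, and $H$ contains the analogue $\mathcal E_M$ of $\mathcal E$ for $M$. An isometry fixing all components of both $\wt E_8$ fibers preserves $\Nef$ up to reflections in components of the other fibers. It therefore preserves $\Omega_C$. This applies to $t_{f,w}$ with $w\in T$, so $T\subseteq N$. It also applies to $\iota=\id_\Lambda\oplus-\id_T$.

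Let $\alpha$ be a curve disjoint from $C$, with $\alpha.x=1$ for some $x\in U\oplus N$. Choose a primitive isotropic $f'\in M$ orthogonal to $\alpha$ and $x$, and $\eta\in\mathcal E_M$ with $\eta f'=f$. Then $t_{f',x}=\eta^{-1}t_{f,\eta x}\eta$ lies in $H$. So does its commutator $t_{f',\alpha}$ with $s_\alpha$. Hence $\eta\alpha\in U\oplus N$, and so $\alpha\in U\oplus N$.

Applying this to $r_{10},\dots,r_{15},r''$ in turn, we find that $U\oplus N$ contains $r_1,\dots,r_{15},r',r''$. These $17$ curves span a lattice of determinant $8$, so they span $L_0=(C^\perp\cap\Lambda)\otimes\ZZ_p$. As $L=L_0\oplus(T\otimes\ZZ_p)$, we get $\mathcal E\subseteq H$.

By Eichler's criterion $H$ now contains the reflections in all vectors of square $-2$. It also contains $-\iota s_C$, which is $-1$ on $L_0$ and $1$ on $T$. Since $L_0\cong\langle2\rangle\oplus\langle-2\rangle^{16}$, it follows that $H$ contains the reflection $s$ in a vector of square $2$.

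Finally, $O^\sharp(L)$ is generated by reflections in vectors of unit square. To see this, embed $L$ primitively in a unimodular $\ZZ_p$-lattice. An element $g\in O^\sharp(L)$ extends by the identity on $L^\perp$ and satisfies $gx\equiv x\bmod L$. Kneser's form of Witt's theorem \cite[\S4]{Kne02}, applied to a module complement of $L^\perp$, writes $g$ as a product of reflections in vectors of $L$.

Modulo $\mathcal E$, such a reflection depends only on the square class of its vector. The two classes have orthogonal representatives. So $O^\sharp(L)/\mathcal E$ is generated by the commuting involutions $s$ and $s_a$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:super}]
Let $C_1,C_2$ be smooth rational curves on $X$. General points of their facets determine flags $(C_1,\Omega_1)$ and $(C_2,\Omega_2)$ of $S$. After transporting the decomposition $S=\Lambda\oplus T$ by an element of $G$, the first is the flag of $r_{17}$. Choose $g\in G$ mapping it to the second.

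One of $C_1\pm C_2$ has unit square in $\ZZ_p$. So a product $k\in O^\sharp(S'\otimes\ZZ_p)$ of at most two reflections maps $C_1$ to $C_2$. Then $k^{-1}g\in O^\sharp(L)$.

There is a vector $a\in S'\otimes\ZZ_p$ orthogonal to $C_1$ such that $a^2/2$ is a non-square unit. Indeed, $C_1$ lies in a unimodular Jordan component of rank $22-2\sigma$, which settles $\sigma\le9$. For $\sigma=10$ this component is an anisotropic plane, because $\det S'=-p^{20}$ and $D_{S'}$ is non-split. Then a generator $a$ of the complement of $C_1$ in it has the required property.

By Lemma~\ref{lem:dense} we have $g\in O^\sharp(S'\otimes\ZZ_p)\,H$. The first factor is open, and $S'$ agrees with $S$ away from $p$. So $g'=g\gamma$ lies in $O^\sharp(S')$ for some $\gamma\in\Gamma$. It still maps $(C_1,\Omega_1)$ to $(C_2,\Omega_2)$.

Every root of $S'$ is a root of $S$. Hence $g'$ also maps the $S'$-flag of $C_1$ to the $S'$-flag of $C_2$. Compose $\pm g'$ with reflections in roots of $S'$ orthogonal to $C_2$, and with $s_{C_2}$ if necessary. The result preserves the nef cone of $X$ and maps $C_1$ to $C_2$. It acts as $\pm1$ on $D_{S'}$, so it is induced by an automorphism of $X$.
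\end{proof}

\end{document}
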